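\documentclass[twocolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{braket}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Critical times and a Majorana counting rule for dynamical quantum phase transitions in multiband non-Hermitian superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The biorthogonal and self-normal Loschmidt echoes of a non-Hermitian Kitaev chain are known numerically to vanish at different times. In this work, we determine all late-time dynamical quantum phase transitions of both echoes, for any number of bands and almost every finite-range postquench Hamiltonian. The critical times form finitely many asymptotically periodic ladders. The two echoes have the same ladders and periods, and the shift between them tends to a constant fixed by a cross ratio of four states. We prove that the number of particle-hole ladders is odd if and only if the quench changes the Majorana number. A topological quench to a Hamiltonian with real line gap $\delta$ therefore produces transitions at a rate of at least $\delta/\pi$, and this bound is attained. An eight-band counterexample shows that a genericity assumption is necessary. For Kitaev chains with a complex chemical potential, we obtain the ladders and shifts in closed form and account for the reported sign reversal of the shift.
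\end{abstract}

\maketitle

\section{Introduction}
Non-Hermitian Hamiltonians describe systems with gain, loss, or postselected measurements~\cite{Ashida,Bergholtz}. Their spectra are complex and their left and right eigenstates differ, so an overlap can be defined in more than one way~\cite{Brody}. Their topological classification is nevertheless well developed. In particular, the $\mathbb{Z}_2$ Majorana number of a superconducting chain~\cite{Kitaev} survives the loss of Hermiticity~\cite{Kawabata}.

Dynamical quantum phase transitions (DQPTs) occur at the real-time zeros of the Loschmidt amplitude after a quench~\cite{Heyl}. In Hermitian two-band chains they are enforced by a change of topology~\cite{Vajna} and tracked by the dynamical topological order parameter (DTOP)~\cite{Budich}. With more bands they have been related to nodes of wave-function overlaps~\cite{Huang}, and counterexamples to their occurrence are known for insulators~\cite{Mendl}. Non-Hermitian DQPTs were introduced with a self-normal echo~\cite{Zhou18}, linked to winding numbers for a special initial state~\cite{ZhouDu}, and studied in lossy superconductors~\cite{Mondal}. Jing \emph{et al.}~\cite{Jing} proposed a biorthogonal echo with different critical times, and the difference has been observed~\cite{Xue}. Gu \emph{et al.}~\cite{Gu} applied this echo to Kitaev chains. In their five numerical examples the biorthogonal times were shifted, mostly to earlier values but in one case to later ones. Other recent work gives a geometric criterion for DQPTs~\cite{Fu}, classifies anomalous Fisher-zero lines and fractional DTOP jumps~\cite{Nie,Fractional}, and finds critical time intervals~\cite{WenPhase} and biorthogonal-only Floquet transitions~\cite{WenFloquet}. These explicit non-Hermitian results concern two-band models. To our knowledge, neither a general law for the shift nor a topological counting rule for multiband non-Hermitian DQPTs has been obtained.

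In this work, we derive both for superconducting chains with any number of bands. We locate every late-time DQPT, compute its cusp and DTOP jump, and find the limiting shift between the two echoes. We then relate the number of sequences of DQPTs to the Majorana numbers. The results hold under explicit nondegeneracy conditions, which we verify for the models of Ref.~\cite{Gu} and prove for almost every postquench Hamiltonian. Two older ideas enter. Zeros of an exponential sum accumulate where two leading terms tie or the leading coefficient vanishes~\cite{BKW}, and topology or fermion parity can force an overlap to vanish~\cite{Huang,Kells}.

\section{Multiband model and Loschmidt amplitude}
We consider a translation-invariant chain with $n$ orbitals per cell, including spin. Its Hamiltonian is $H=\sum_{0<k<\pi}H_k$, with $H_k=\psi_k^\dagger\cH_k\psi_k$ and $\psi_k=(c_k,c_{-k}^\dagger)^T$. The $2n\times2n$ matrix $\cH_k$ is a trigonometric polynomial in $k$. We assume only the constraint imposed by Fermi statistics,
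\begin{equation}
\sigma_x\cH_k^T\sigma_x=-\cH_{-k},
\label{phs}
\end{equation}
where the Pauli matrices act in particle-hole space. Throughout, $K$ denotes an endpoint $0$ or $\pi$.

We call $\cH$ \emph{gapped} if its eigenvalues split, continuously on $[0,\pi]$, into two disjoint groups of $n$, filled and empty, which are negatives of each other at $k=K$. The main example is a real line gap, $|\re e|\ge\delta>0$ for all eigenvalues $e$, with the levels $\re e<0$ filled.

We quench from a gapped $\cH^i$ to $\cH^f$. The initial state $\ket{\Psi_k}$ is the Slater determinant of the filled subspace $R_k$ of $\cH_k^i$. Its biorthogonal partner obeys $\braket{\tilde\Psi_k|\Psi_k}=1$. The biorthogonal ($X=B$) and self-normal ($X=S$) amplitudes are
\begin{gather}
G_k^X(t)=\bra{\Phi_k^X}e^{-iH_k^ft}\ket{\Psi_k},\\
\bra{\Phi_k^B}=\bra{\tilde\Psi_k},\qquad
\bra{\Phi_k^S}=\bra{\Psi_k}/\braket{\Psi_k|\Psi_k}.\nonumber
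\end{gather}
A DQPT is a real zero $(k_c,t_c)$ of $G^X$ with $t_c>0$. We omit $X$ from statements that apply to both schemes. The Loschmidt rate and the DTOP are
\begin{align}
\LR(t)&=-\frac1{2\pi}\int_0^\pi dk\,\ln\frac{|G_k(t)|^2}{\mathcal N_k(t)},\\
\nu(t)&=\frac1{2\pi}\int_0^\pi dk\,\partial_k\big[\arg G_k(t)-\phi_k^{\rm dyn}(t)\big].
\end{align}
Here $\mathcal N_k$ is the squared norm of the evolved state relative to the initial one, in the associated-state~\cite{Jing} or the ordinary inner product. It is positive and analytic in $t$, and the dynamical phase $\phi_k^{\rm dyn}$ is continuous. Neither contributes a cusp or a jump.

At $k=K$, Eq.~\eqref{phs} makes $\cH_K$ antisymmetric with respect to the bilinear form $\beta(u,v)=u^T\sigma_xv$. The generalized eigenspaces of $e$ and $e'$ are thus $\beta$-orthogonal unless $e+e'=0$. Hence $R_K$ is maximal isotropic, meaning that it is $n$-dimensional and $\beta$ vanishes on it. Such subspaces form two families, each an orbit of $SO(2n,\mathbb C)$. The families are labeled by the fermion parity $\cP=\pm1$ of the corresponding Bogoliubov vacuum, and~\cite{Chevalley}
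\begin{equation}
\cP(U)\cP(V)=(-1)^{n-\dim(U\cap V)}.
\label{parity}
\end{equation}
The Majorana number is $\cM^i=\cP(R_0)\cP(R_\pi)$. If $\cH^f$ is gapped, its filled subspace $R^f_k$ defines $\cM^f$ in the same way.

Late times select states by their imaginary energy. Order the eigenvalues $e_a$ of $\cH_k^f$ and the $n$-particle levels $E_a$ of $H_k^f$ by decreasing imaginary part, so that
\begin{equation}
E_1=e_1+\dots+e_n,\qquad E_2=E_1-e_n+e_{n+1}.
\end{equation}
A simple level with biorthonormal eigenstates $\ket{F_a}$ and $\bra{\tilde F_a}$ contributes $A_ae^{-iE_at}$ to $G_k$, where
\begin{equation}
A_a=\braket{\Phi_k|F_a}\braket{\tilde F_a|\Psi_k}.
\label{weight}
\end{equation}
When $\im E_1>\im E_2$, let $D_k$ be the spectral subspace of $e_1,\dots,e_n$, and let $D_k^c$ be that of the other eigenvalues. We call an endpoint \emph{mismatched} if $\cP(D_K)\ne\cP(R_K)$.

At a mismatched endpoint, $A_1$ vanishes at least quadratically in both schemes. To see this, let $W_k$ be the empty subspace of $\cH^i_k$ for $X=B$, and the orthogonal complement of $R_k$ for $X=S$. In the latter case $W_K=\sigma_xR_K^*$. Thus in both cases $W_K$ is maximal isotropic and complementary to $R_K$. The two factors of $A_1$ vanish precisely when $D_k\cap W_k\ne0$ and $D_k^c\cap R_k\neq0$, respectively. Equation~\eqref{parity} gives
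\begin{align}
(-1)^{\dim(D_K\cap W_K)}&=(-1)^{\dim(D^c_K\cap R_K)}\nonumber\\
&=\cP(D_K)\cP(R_K),
\label{selection}
\end{align}
so a mismatch forces both analytic factors to vanish.

A momentum with $\im E_1=\im E_2$ is called a \emph{crossing}. Crossings and mismatched endpoints together are the \emph{special momenta} $k_j$. We call a quench \emph{regular} if it meets three conditions, in which $E_3$ is ignored for $n=1$:
\begin{enumerate}
\item[(i)] At both endpoints, $\im E_1>\im E_2>\im E_3$ and $\re E_1\ne\re E_2$.
\item[(ii)] At each crossing, $\im E_2>\im E_3$, $\re E_1\neq\re E_2$, and the two leading imaginary parts cross with different slopes.
\item[(iii)] In both schemes, $A_1$ vanishes only at mismatched endpoints, and exactly to second order. Moreover, $A_2\ne0$ at the special momenta.
\end{enumerate}
The crossings are then isolated, and hence finite in number. Section~\ref{sec:generic} shows that almost every quench is regular.

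\section{Late-time dynamical quantum phase transitions}
Near a special momentum we define
\begin{equation}
w=E_1-E_2,\quad \rho=-A_1/A_2,\quad \omega_j=\re w(k_j).
\end{equation}
At a crossing, the labels are continued analytically from $k>k_j$, so that $\im w'(k_j)>0$. There we set
\begin{equation}
\rho_j=\rho(k_j),\qquad\lambda_j=\re w'(k_j)/\im w'(k_j).
\end{equation}
At a mismatched endpoint we set $\lambda_j=0$ and
\begin{equation}
\rho_j=\lim_{k\to K}\frac{\rho(k)}{(k-K)^2},\qquad\Gamma=\im w(K)>0.
\end{equation}

\emph{Theorem 1.} For a regular quench there is a time $T_0$ after which the DQPTs consist of exactly one infinite sequence, or ladder, for each special momentum. The ladder of $k_j$ has one zero for each integer $m$ with $m/\omega_j$ sufficiently large, at
\begin{equation}
t_{j,m}=\frac{2\pi m+\arg\rho_j+\lambda_j\ln|\rho_j|}{\omega_j}+o(1).
\label{times}
\end{equation}
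The error is $O(1/|m|)$ for a crossing and exponentially small for an endpoint. Each zero lowers the slope of $\LR(t)$ by an amount $J>0$. For a crossing, with $w'=w'(k_j)$,
\begin{equation}
k_c-k_j=-\frac{\ln|\rho_j|}{t_c\im w'}+O(t_c^{-2}),\quad
J\simeq\frac{2|\omega_j|\im w'}{|w'|^2t_c}.
\label{cross}
\end{equation}
For an endpoint,
\begin{equation}
|k_c-K|\simeq\frac{e^{-\Gamma t_c/2}}{|\rho_j|^{1/2}},\qquad J\simeq|\omega_j|\,|k_c-K|.
\label{end}
\end{equation}
Here $\simeq$ means that the ratio tends to one. Each zero changes $\nu$ by $\sgn\omega_j$, except on the ladder of $K=\pi$, where the change is $-\sgn\omega_j$.

\emph{Proof.} In a small neighborhood of $k_j$, the levels $E_{1,2}$ are simple, so they and their weights are analytic. The other levels contribute
\begin{equation}
\frac1{2\pi i}\oint dz\,e^{-izt}\bra{\Phi_k}(z-H_k^f)^{-1}\ket{\Psi_k},
\end{equation}
even if there are exceptional points among them. By (i) and (ii), we can use a fixed contour lying in $\im z\le\im E_2(k)-2\eta$, with $\eta>0$. Therefore
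\begin{equation}
G_k(t)=A_2e^{-iE_2t}\big[e^{s(k,t)}-\rho(k)e^{-iw(k)t}\big],
\label{local}
\end{equation}
where $s$, $\partial_ks$, and $\partial_ts$ are uniformly $O(e^{-\eta t})$. Outside these neighborhoods, $E_1$ is strictly dominant and $A_1\neq0$. The same estimate and compactness give $G_k=A_1e^{-iE_1t}[1+o(1)]$ uniformly there, which excludes late zeros.

Equation~\eqref{local} vanishes if and only if
\begin{align}
h&\equiv\ln|\rho|+t\im w-\re s=0,\label{modulus}\\
\Theta&\equiv t\re w-\arg\rho+\im s\in2\pi\mathbb Z.\label{phase}
\end{align}
We first solve Eq.~\eqref{modulus} at fixed large $t$. Near a crossing, $\partial_kh=t\im w'+O(1)>0$, and $h$ has opposite signs at the two ends of the neighborhood. There is thus a unique root $k(t)$. It satisfies $t\im w=O(1)$, so $k(t)-k_j=O(1/t)$. Expanding $h$ gives the first relation in Eq.~\eqref{cross}, and $\dot k=-\partial_th/\partial_kh=O(t^{-2})$.

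Near a mismatched endpoint, put $x=|k-K|$ and shrink the neighborhood until $\im w>\Gamma/2$. Since $\ln|\rho|=2\ln x+\ln|\rho_j|+O(x)$, we have $h\to-\infty$ as $x\to0$. We also have $h>0$ for $x\geq Ce^{-\Gamma t/4}$, with a suitable constant $C$. Below this value, $\partial_xh=2/x+O(t)>0$. The root is again unique, and $tx$ is exponentially small on it. This gives the first relation in Eq.~\eqref{end}, and $\dot x=O(x)$.

In both cases, substituting the root into $\Theta$ yields
\begin{equation}
\Theta=\omega_jt-\arg\rho_j-\lambda_j\ln|\rho_j|+o(1),\quad \frac{d\Theta}{dt}\to\omega_j,
\end{equation}
with an error that is $O(1/t)$ or exponentially small, respectively. Since $\omega_j\ne0$, $\Theta$ is eventually monotonic and passes each subsequent multiple of $2\pi$ once. This proves Eq.~\eqref{times}.

At these zeros, $\rho'/\rho-itw'-\partial_ks$ is large, so $\partial_kG\ne0$. Locally, $G$ is therefore $k-\kappa(t)$ times a nonvanishing analytic function. The complex root obeys
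\begin{equation}
\dot\kappa=\frac{iw+\partial_ts}{\rho'/\rho-itw'-\partial_ks}.
\end{equation}
Thus $\dot\kappa\simeq-\omega_j/(w't_c)$ at a crossing, and $\dot\kappa\simeq iw(K)(k_c-K)/2$ at an endpoint. Over a real interval around $k_c$, the integral of $\ln|k-\kappa|^2$ equals $2\pi|\im\kappa|$ plus an analytic term. The change of $\arg(k-\kappa)$ over this interval tends to $\pm\pi$ as $\im\kappa\to0^\pm$. Hence $J=2|\im\dot\kappa|$, and $\nu$ jumps by $\sgn\im\dot\kappa$, which gives the remaining statements.\hfill$\square$

All cusps have the same sign, so coincident zeros from different ladders cannot cancel in $\LR(t)$.

\section{Comparison between the self-normal and the biorthogonal critical times}
The special momenta, $\omega_j$, and $\lambda_j$ are determined by $\cH^f$ and $\cP(R_K)$. The choice of echo enters Theorem 1 only through $\rho_j$. Subtracting the two versions of Eq.~\eqref{times} and using Eq.~\eqref{weight} proves the following result.

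\emph{Theorem 2.} For a regular quench, the two echoes have the same ladders, with the same limiting periods $2\pi/|\omega_j|$ and the same DTOP jumps. In both schemes, the number of zeros with $T_0<t_c\le T$ is
\begin{equation}
N_c(T)=\frac{T}{2\pi}\sum_j|\omega_j|+O(1).
\label{count}
\end{equation}
On each ladder, modulo its period,
\begin{equation}
t^B_{j,m}-t^S_{j,m}\to\delta t_j=\frac{\arg\chi_j+\lambda_j\ln|\chi_j|}{\omega_j},
\label{shift}
\end{equation}
where
\begin{equation}
\chi_j=\frac{\rho_j^B}{\rho_j^S}=\lim_{k\to k_j}
\frac{\braket{\tilde\Psi_k|F_1}\braket{\Psi_k|F_2}}
{\braket{\tilde\Psi_k|F_2}\braket{\Psi_k|F_1}}.
\end{equation}

The cross ratio $\chi_j$ does not depend on the normalization of any state. Its argument is the geometric phase of the Bargmann invariant~\cite{Bargmann} $\braket{\tilde\Psi|F_1}\braket{F_1|\Psi}\braket{\Psi|F_2}\braket{F_2|\tilde\Psi}$. Theorem 2 also shows that, after a regular sudden quench, DQPTs cannot persist in one scheme and die out in the other. This contrasts with the Floquet protocol of Ref.~\cite{WenFloquet}.

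We now evaluate these quantities for the chains of Ref.~\cite{Gu},
\begin{gather}
\cH_k=y\,\sigma_y-z\,\sigma_z,\quad y=\Delta\sin k,\quad z=\xi+i\gamma,\nonumber\\
\xi=\mu_r+t_1\cos k+t_2\cos2k,
\end{gather}
with $t_1,\Delta,\gamma>0$ and energies $\pm\epsilon$, where $\epsilon^2=y^2+z^2$. The quench changes $\mu_r$ by $\delta\mu=\mu_r^f-\mu_r^i\ne0$. We take $\cH^i$ to have a real line gap, with $\re\epsilon_i>0$. We take $\cH^f$ to be gapped and choose the sign of $\epsilon_f$ so that $E_1=\epsilon_f$.

Write $z=\epsilon\cos\theta$ and $y=\epsilon\sin\theta$. The level $-\epsilon$ has right eigenvector $(\cos\frac\theta2,-i\sin\frac\theta2)^T$ and left eigenvector $(\cos\frac\theta2,i\sin\frac\theta2)$. The level $+\epsilon$ follows from $\theta\to\theta-\pi$. Let $(\theta_X,z_X,\epsilon_X)$ denote $(\theta_i,z_i,\epsilon_i)$ for $X=B$ and their complex conjugates for $X=S$. Then
\begin{align}
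A_1&=\frac{\sin\frac{\theta_f-\theta_X}2\,\sin\frac{\theta_f-\theta_i}2}{\cos\frac{\theta_X-\theta_i}2},\nonumber\\
A_2&=\frac{\cos\frac{\theta_f-\theta_X}2\,\cos\frac{\theta_f-\theta_i}2}{\cos\frac{\theta_X-\theta_i}2}=1-A_1.
\end{align}
It follows that $\rho^X=-Q_XQ_B$ and $\chi=Q_B/Q_S$, with
\begin{equation}
Q_X=\tan\frac{\theta_f-\theta_X}2=\frac{y\,(z_X-z_f)}{\epsilon_f\epsilon_X+z_fz_X+y^2}.
\label{Q}
\end{equation}
The product $A_1A_2$ equals $y^2(z_X-z_f)(z_i-z_f)$ times a nonzero factor, and $\re(z_X-z_f)=-\delta\mu\neq0$. It therefore vanishes only at the endpoints, and exactly to second order, which proves (iii). Condition (i) requires only $\xi_f(K)\neq0$.

Because $\im\epsilon_f^2=2\gamma\xi_f$, the crossings are the momenta $k_*$ with $\xi_f=0$ and $y>\gamma$. There $w'=2(yy'+i\gamma\xi_f')/\epsilon_f$, so (ii) holds when these zeros of $\xi_f$ are simple. We obtain
\begin{equation}
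|\omega_*|=2\sqrt{\Delta^2\sin^2k_*-\gamma^2},\qquad
\lambda_*=\frac{yy'}{\gamma\xi_f'}.
\label{kitcross}
\end{equation}
The shift follows from Eqs.~\eqref{shift} and \eqref{Q} with $\omega_*=2\epsilon_f$.

At an endpoint $\epsilon_f=z_f$. The endpoint is mismatched when $\epsilon_i=z_i$, that is, when $\xi_i(K)>0$. Near such an endpoint, $Q_X\simeq y(z_X-z_f)/(2z_fz_X)$ and $w(K)=2z_f$. With all quantities taken at $K$, we find
\begin{align}
t^B_{K,m}&=\frac{(m+\frac12)\pi-\arg(z_iz_f)}{\xi_f}+o(1),\\
|k_c^B-K|&\simeq\frac{2|z_iz_f|}{\Delta|\delta\mu|}\,e^{-\gamma t_c},\\
\delta t_K&=-\frac1{\xi_f}\left(\arctan\frac{\gamma}{\xi_i}+\frac12\arctan\frac{2\gamma}{\delta\mu}\right).
\label{kitshift}
\end{align}
In Eq.~\eqref{kitshift}, the two ladders are paired so that the shift vanishes continuously as $\gamma\to0$. When $\mu_r$ is increased, $\xi_f>\xi_i>0$, and the biorthogonal endpoint ladder is always the earlier one. When $\mu_r$ is decreased, the order can reverse.

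For $t_2=0$ and $\gamma<\Delta$, the topological phase is $|\mu_r|<\mu_c=t_1\sqrt{1-\gamma^2/\Delta^2}$. A crossing exists exactly when $\cH^f$ lies in this phase, and then $\cos k_*=-\mu_r^f/t_1$. Table~\ref{tab:class} gives the resulting classification. The DQPTs die out in only one of the six cases. In the other five they recur forever, even for an arbitrarily small quench.

\begin{table}
\caption{Special momenta of the nearest-neighbor chain for $0<\gamma<\Delta$, $\delta\mu\ne0$, and $|\mu_r^f|\ne t_1$. Each carries one ladder.}
\label{tab:class}
\begin{ruledtabular}
\begin{tabular}{lcc}
Initial state & $|\mu_r^f|>\mu_c$ & $|\mu_r^f|<\mu_c$\\ \hline
$\mu_r^i>t_1$ (trivial) & $0,\pi$ & $0,k_*,\pi$\\
$|\mu_r^i|<\mu_c$ (topological) & $0$ & $0,k_*$\\
$\mu_r^i<-t_1$ (trivial) & none & $k_*$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:values} evaluates the closed formulas for the five quenches of Ref.~\cite{Gu}, including the one with next-nearest-neighbor hopping. Every limiting shift is negative except for the quench $(1.7,-0.3)$, where all three are positive. This is consistent with the report that one of the quenches has the reversed order.

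\begin{table}
\caption{Limiting periods and shifts from Eqs.~\eqref{shift} and \eqref{Q}--\eqref{kitshift}, for $t_1=1$, $\Delta=0.9$, and $\gamma=0.5$.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$(\mu_r^i,\mu_r^f)$ & $t_2$ & $k_j$ & $2\pi/|\omega_j|$ & $\delta t_j$\\ \hline
$(0.25,1.7)$ & 0 & $0$ & 1.16 & $-0.25$\\
$(0.3,1.7)$ & 0 & $0$ & 1.16 & $-0.25$\\
$(-0.6,0.7)$ & 0 & $0$ & 1.85 & $-0.72$\\
 & & $k_*$ & 7.78 & $-0.30$\\
$(1.7,-0.3)$ & 0 & $0$ & 4.49 & $+0.07$\\
 & & $k_*$ & 4.50 & $+0.12$\\
 & & $\pi$ & 2.42 & $+0.30$\\
$(-0.5,2.2)$ & 0.7 & $0$ & 0.81 & $-0.15$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Majorana number and the counting of ladders}
In Table~\ref{tab:class}, the number of ladders is odd exactly when the quench connects a trivial and a topological phase. This rule extends to any number of bands. For gapped $\cH^f$, we call a ladder a \emph{particle-hole ladder} if, at $k_j$, one of the competing levels $e_n,e_{n+1}$ is filled and the other is empty. Every endpoint ladder is of this type, because $e_{n+1}=-e_n$ there. For two bands, all ladders are.

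\emph{Theorem 3.} For a regular quench between gapped Hamiltonians, the number $L$ of particle-hole ladders in either scheme satisfies
\begin{equation}
(-1)^L=\cM^i\cM^f.
\label{index}
\end{equation}
In particular, if $\cM^i\ne\cM^f$, then $\LR(t)$ has infinitely many cusps. If, in addition, $\cH^f$ has a real line gap $\delta$, then
\begin{equation}
N_c(T)\ge\frac{\delta}{\pi}\,T-O(1).
\label{bound}
\end{equation}

\emph{Proof.} Write $L=L_e+L_c$ for the endpoint and crossing contributions. By the definition of a mismatch,
\begin{equation}
(-1)^{L_e}=\cM^i\,\cP(D_0)\cP(D_\pi).
\end{equation}
Let $q(k)$ be the number of empty levels of $\cH_k^f$ among $e_1,\dots,e_n$. It is constant between crossings. It changes by $\pm1$ at a particle-hole crossing and is unchanged at any other crossing. Thus $L_c\equiv q(0)+q(\pi)$ modulo 2. Since $\dim(D_K\cap R_K^f)=n-q(K)$, Eq.~\eqref{parity} gives
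\begin{equation}
(-1)^{L_c}=\cM^f\,\cP(D_0)\cP(D_\pi).
\end{equation}
The product of the last two equations is Eq.~\eqref{index}. With a real line gap, a particle-hole ladder has $|\omega_j|=|\re(e_n-e_{n+1})|\geq2\delta$. Equation~\eqref{count} then gives Eq.~\eqref{bound}.\hfill$\square$

The coefficient in Eq.~\eqref{bound} is optimal. Take the nearest-neighbor chain with $\mu_r^i<-t_1$, $\mu_r^f=0$, and $\gamma<\Delta\le t_1$. Then $(\re\epsilon_f)^2\ge\re(\epsilon_f^2)\ge\Delta^2-\gamma^2$, with equality at $k_*=\pi/2$. The only ladder has $|\omega_*|=2\delta$.

For two bands, regularity is not needed to obtain infinitely many DQPTs. We adapt the argument of Ref.~\cite{Vajna}. Let $\cH^f$ have a real line gap and write $G_k=ae^{-ie_-t}+be^{-ie_+t}$, where $a+b=1$ and $w=e_+-e_-$ has positive real part. At each endpoint, either $a$ or $b$ vanishes. If $\cM^i\neq\cM^f$, a different one vanishes at each end. Since both are analytic, some interval joins a zero of $a$ to a zero of $b$ and has $ab\neq0$ inside. On it, $\ln|b/a|$ runs from one infinity to the other, while a continuous branch $\varphi$ of $\arg(-b/a)$ stays bounded. For every integer $m$, the function
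\begin{equation}
\ln|b/a|+(\varphi+2\pi m)\im w/\re w
\end{equation}
therefore has a root. At that momentum, $G_k$ vanishes at $t=(\varphi+2\pi m)/\re w$, which tends to infinity with $m$.

For arbitrary $n$, however, a change of the Majorana number alone does not force a DQPT. Take $n=4$ and
\begin{equation}
\cH^f=\operatorname{diag}(1,2,3,4,-1,-2,-3,-4),
\end{equation}
so that $\cM^f=1$, and label the basis vectors by their energies. As $k$ runs from $0$ to $\pi$, let $R_k$ pass through the subspaces spanned by
\begin{equation}
\{1,2,-3,4\}\to\{1,2,-2,3\}\to\{-1,4,-2,3\}.
\end{equation}
The first and last are isotropic and meet in one dimension, so $\cM^i=-1$ by Eq.~\eqref{parity}. Each step replaces a pair $(a,d)$ by a pair $(b,c)$ with $a+d=b+c$. We perform it with the vectors
\begin{align}
&\cos\phi\ket a+\sin\phi\,(\ket b+\ket c)/\sqrt2,\nonumber\\
&\cos\phi\ket d+\sin\phi\,(\ket b-\ket c)/\sqrt2,
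\end{align}
for $0\le\phi\le\pi/2$. Let $\cH^i_k=1-2P_k$, where $P_k$ is the orthogonal projector on $R_k$. The two schemes then coincide, and a $2\times2$ determinant gives
\begin{equation}
|G_k|=1-\frac{\sin^22\phi}4\big[2-\cos(b-a)t-\cos(c-a)t\big].
\end{equation}
The frequencies $(|b-a|,|c-a|)$ are $(1,6)$ in the first step and $(2,3)$ in the second. In neither case can both cosines equal $-1$. By periodicity, $|G_k(t)|$ is bounded away from zero for all $k$ and $t$.

To obtain a finite range, extend $\cH^i$ to negative $k$ by Eq.~\eqref{phs} and replace it by a Fej\'er mean of high order. These means converge uniformly and preserve Eq.~\eqref{phs}, so the gap and $\cM^i$ persist. The evolution is unitary, so the change of $G_k(t)$ is small uniformly in $t$. We thus have a topological quench with no DQPT at any time, a superconducting counterpart of the counterexamples for insulators in Ref.~\cite{Mendl}. By the next theorem, almost every small non-Hermitian perturbation of $\cH^f$ restores infinitely many DQPTs.

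\section{Extension to almost every multiband superconductor}
\label{sec:generic}
The solutions of Eq.~\eqref{phs} with range at most $\ell\geq1$ form a vector space $\mathcal V$. Its elements are
\begin{equation}
\cH^f_k=\sum_{r=0}^\ell a_r\cos rk+\sum_{r=1}^\ell b_r\sin rk,
\end{equation}
where the complex matrices $\sigma_xa_r$ are antisymmetric and the $\sigma_xb_r$ are symmetric.

\emph{Theorem 4.} For every gapped $\cH^i$, the quench is regular for all $\cH^f\in\mathcal V$ outside a set of measure zero.

\emph{Proof.} We first treat $0<k<\pi$. For fixed $k$, the linear map $\cH^f\mapsto\cH_k^f$ is onto all complex matrices, as one sees by varying $a_0$ and $b_1$. Call a matrix bad if it has a repeated eigenvalue, if two different pairs of its eigenvalues each tie in imaginary part, or if some weight $A_a^X$ vanishes. The first and third are proper complex algebraic conditions, on the eigenvalues and the eigenvectors, respectively. The second imposes two independent real conditions on simple eigenvalues. Bad matrices thus have real codimension at least two.

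The bad pairs $(k,\cH^f)$ form a semialgebraic set in the coordinate $\tan(k/2)$. Its real dimension is at most $1+(\dim\mathcal V-2)$. Projection does not increase the dimension of a semialgebraic set~\cite{BCR}, so almost every $\cH^f$ is bad at no interior momentum. Away from bad pairs, the crossings form a smooth hypersurface in $(0,\pi)\times\mathcal V$. A crossing with equal slopes is a critical point of the projection of this hypersurface onto $\mathcal V$. By Sard's theorem, the critical values have measure zero. This proves (ii) and the interior part of (iii).

At an endpoint, $\sigma_x\cH^f_K$ is an arbitrary antisymmetric matrix, and $\sigma_x\partial_k\cH^f_K$ is an independent, arbitrary symmetric matrix. Almost every $\cH_K^f$ has eigenvalues $\pm e_a$ with distinct imaginary parts and nonzero real parts, which gives (i). Conjugation by $SO(2n,\mathbb C)$ preserves the spectrum and moves each maximal isotropic spectral subspace through its whole family. Within a family, the intersection with $R_K$ or $W_K$ has the smallest dimension allowed by Eq.~\eqref{parity}, zero or one, outside a proper algebraic subset. Equation~\eqref{selection} then gives $A_1\ne0$ at a matched endpoint. At a mismatched endpoint it gives $A_2\neq0$, since replacing $e_n$ by $-e_n$ reverses the parity.

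It remains to show that each factor of $A_1$ has a simple zero at a mismatched endpoint. Let $f_1,\dots,f_n$ be the eigenvectors spanning $D_k$, and let $v=\sum_av_af_a(K)$ span $D_K\cap W_K$. The factor $\braket{\Phi|F_1}$ is the determinant of the pairing between $D_k$ and the covectors annihilating $W_k$. At $K$ this pairing has corank one, with null vector $v$ and null covector $\beta(v,\cdot)$. Up to a nonzero constant, the derivative of the determinant is therefore
\begin{align}
&C_0+\sum_bv_b\,\beta(v,\partial_kf_b)\nonumber\\
&\quad=C_0+\sum_{a,b=1}^n\frac{v_av_b}{e_a+e_b}\,f_a^T\sigma_x(\partial_k\cH_K^f)f_b.
\end{align}
Here $C_0$ comes from the variation of $W_k$ and does not depend on $\partial_k\cH_K^f$. The second line is first-order perturbation theory, with $\beta(f_a,\cdot)$ as the left eigenvector of $-e_a$. The matrix elements in the sum form an arbitrary symmetric matrix. The derivative is thus a nonconstant affine function of $\partial_k\cH_K^f$, and it vanishes only on a set of measure zero. The same argument with $(D,W)$ replaced by $(D^c,R)$ applies to $\braket{\tilde F_1|\Psi}$.\hfill$\square$

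\section{Conclusion and discussion}
In summary, we have determined the late-time DQPTs of generic non-Hermitian superconducting chains with any number of bands. They arise from crossings of imaginary energies and from parity mismatches at $k=0$ and $\pi$. The choice between the biorthogonal and self-normal echoes displaces each ladder by the constant in Eq.~\eqref{shift}. It leaves the periods, the DTOP jumps, and the counting rule~\eqref{index} unchanged. For the Kitaev chains of Ref.~\cite{Gu}, the numerically observed shift becomes an explicit formula.

The ladder formulas are asymptotic, and they do not count the transitions before $T_0$. They concern quadratic Hamiltonians with periodic boundaries. Models with additional symmetries lie in sets of measure zero, so conditions (i)--(iii) must be checked for them directly, as we did for the Kitaev chains. The conditions fail, for example, when the spectrum is real on a momentum interval, as in the $\mathcal{PT}$-symmetric models of Refs.~\cite{Nie,WenPhase}.

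The two kinds of ladder also leave different signatures. Crossing cusps weaken as $1/t$, whereas endpoint cusps weaken exponentially. Comparing Eq.~\eqref{end} with the momentum spacing suggests that a chain of $N$ cells resolves an endpoint ladder only up to $t\sim(2/\Gamma)\ln N$. Momentum-resolved experiments such as that of Ref.~\cite{Xue} are therefore a natural setting in which to test the predicted shifts.

\begin{thebibliography}{99}
\bibitem{Ashida} Y. Ashida, Z. Gong, and M. Ueda, Adv. Phys. \textbf{69}, 249 (2020).
\bibitem{Bergholtz} E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. \textbf{93}, 015005 (2021).
\bibitem{Brody} D. C. Brody, J. Phys. A \textbf{47}, 035305 (2014).
\bibitem{Kitaev} A. Yu. Kitaev, Phys.-Usp. \textbf{44}, 131 (2001).
\bibitem{Kawabata} K. Kawabata, K. Shiozaki, M. Ueda, and M. Sato, Phys. Rev. X \textbf{9}, 041015 (2019).
\bibitem{Heyl} M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. \textbf{110}, 135704 (2013).
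\bibitem{Vajna} S. Vajna and B. D\'ora, Phys. Rev. B \textbf{91}, 155127 (2015).
\bibitem{Budich} J. C. Budich and M. Heyl, Phys. Rev. B \textbf{93}, 085416 (2016).
\bibitem{Huang} Z. Huang and A. V. Balatsky, Phys. Rev. Lett. \textbf{117}, 086802 (2016).
\bibitem{Mendl} C. B. Mendl and J. C. Budich, Phys. Rev. B \textbf{100}, 224307 (2019).
\bibitem{Zhou18} L. Zhou, Q.-h. Wang, H. Wang, and J. Gong, Phys. Rev. A \textbf{98}, 022129 (2018).
\bibitem{ZhouDu} L. Zhou and Q. Du, New J. Phys. \textbf{23}, 063041 (2021).
\bibitem{Mondal} D. Mondal and T. Nag, Phys. Rev. B \textbf{106}, 054308 (2022).
\bibitem{Jing} Y. Jing, J.-J. Dong, Y.-Y. Zhang, and Z.-X. Hu, Phys. Rev. Lett. \textbf{132}, 220402 (2024).
\bibitem{Xue} H. Zhang, K. Wang, L. Xiao, and P. Xue, Light Sci. Appl. \textbf{14}, 253 (2025).
\bibitem{Gu} H. Gu, Y. Zhao, S. Cheng, Y. Xie, X. Yang, and Y. Chen, arXiv:2605.15982.
\bibitem{Fu} Y. Fu and G. Xianlong, Phys. Rev. B \textbf{112}, L140302 (2025).
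\bibitem{Nie} W.-H. Nie, C. Li, and L.-C. Wang, arXiv:2610.36521.
\bibitem{Fractional} Z. Zhang, L. Chen, W. Jiang, and H. Shen, arXiv:2610.05262.
\bibitem{WenPhase} J. Wen, Z.-X. Hu, and J.-J. Dong, arXiv:2611.41476.
\bibitem{WenFloquet} J. Wen, Q. Yuan, Z.-X. Hu, and J.-J. Dong, arXiv:2608.07882.
\bibitem{BKW} S. Beraha, J. Kahane, and N. J. Weiss, Proc. Natl. Acad. Sci. USA \textbf{72}, 4209 (1975).
\bibitem{Kells} G. Kells, D. Sen, J. K. Slingerland, and S. Vishveshwara, Phys. Rev. B \textbf{89}, 235130 (2014).
\bibitem{Chevalley} C. Chevalley, \emph{The Algebraic Theory of Spinors} (Columbia University Press, New York, 1954), Chap.~III.
\bibitem{Bargmann} V. Bargmann, J. Math. Phys. \textbf{5}, 862 (1964).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998), Sec.~2.8.
\end{thebibliography}

\end{document}
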